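# Separating internally club from internally approachable at every regular cardinal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jakob and Levine showed that the notions "internally club" and "internally approachable" can be distinct for structures of size $\aleph_n$, simultaneously for all $1\le n<\omega$. From a supercompact cardinal with five Mahlo cardinals above it, we construct a model of ZFC in which they are distinct for structures of every regular uncountable size. In this model the approachability property $\mathrm{AP}_\mu$ fails for every regular uncountable $\mu$, and $2^\lambda=\lambda^{++}$ for every infinite $\lambda$. We also prove in ZFC that the corresponding global statement for disjoint stationary sequences is false.

## 1. Introduction

Let $\mu$ be regular and uncountable. A *filtration* of a set $N$ of size $\mu$ is a continuous $\subseteq$-increasing sequence $\langle x_i:i<\mu\rangle$ of sets of size $<\mu$ with union $N$.

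- $N$ is *internally club* if it has a filtration whose terms belong to $N$. Equivalently, $[N]^{<\mu}\cap N$ contains a club.
- $N$ is *internally approachable* if it has a filtration whose proper initial segments belong to $N$.

For a cardinal $\Theta>\mu$, the statement $\mathrm{ICNIA}(\Theta,\mu)$ says that stationarily many $N\in[H(\Theta)]^{\le\mu}$ are internally club but not internally approachable.

### Previous results

These variants of internal approachability come from Foreman and Todorčević [5]. Krueger proved that PFA implies $\mathrm{ICNIA}(\Theta,\aleph_1)$ for all regular $\Theta\ge\aleph_2$ [13]. He also forced $\mathrm{ICNIA}(\mu^+,\mu)$ for a single $\mu$ from a Mahlo cardinal [14].

The strongest simultaneous result I know of is due to Jakob and Levine [12]. From infinitely many Mahlo cardinals, they obtain $\mathrm{ICNIA}(\Theta,\aleph_n)$ for all $1\le n<\omega$ and all regular $\Theta>\aleph_n$. On the same interval, Jakob [11] separated internally stationary from internally club and obtained disjoint stationary sequences.

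The failure of approachability is closely related, and has been obtained on longer intervals. Unger [19] obtained $\neg\mathrm{AP}_\mu$ for all $\aleph_1\le\mu\le\aleph_{\omega^2+2}$, with $\aleph_{\omega^2}$ strong limit. Cummings, Hayut, Magidor, Neeman, Sinapova and Unger [4] obtained the tree property at the corresponding successor cardinals; see [1] for a recent account. Golshani [10] treats the tree property at a proper class of non-consecutive cardinals.

### New results

**Theorem A.** Suppose there is a supercompact cardinal with five Mahlo cardinals above it. Then some generic extension has a rank initial segment satisfying ZFC and the following.

1. $\mathrm{ICNIA}(\Theta,\mu)$ holds for **every** regular uncountable $\mu$ and every cardinal $\Theta>\mu$ with $\operatorname{cf}\Theta\ge\mu$.
2. $\mathrm{AP}_\mu$ fails for every regular uncountable $\mu$. Hence there is no special $\mu^+$-Aronszajn tree for any such $\mu$.
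3. $2^\lambda=\lambda^{++}$ for every infinite cardinal $\lambda$.

Clause (1) covers every pair $(\Theta,\mu)$ for which the separation is possible. If $\operatorname{cf}\Theta<\mu$, then club many $N$ include a fixed cofinal subset of $\Theta$ of size $<\mu$. No member of $H(\Theta)$ covers that set, so these $N$ are not internally club.

Clause (3) gives the least continuum function compatible with (1). Indeed,
$$\mathrm{ICNIA}(\mu^+,\mu)\ \text{ implies }\ \mu^{<\mu}>\mu.\tag{$*$}$$
For if $\mu^{<\mu}=\mu$, every internally club $N\prec H(\mu^+)$ with $\mu+1\subseteq N$ is closed under sequences of length $<\mu$, and so is internally approachable.

By $(*)$, clause (1) implies that the singular cardinal hypothesis fails. By Gitik [7], this has the consistency strength of a measurable $\kappa$ of Mitchell order $\kappa^{++}$. So a hypothesis much stronger than that of [12] is necessary. I do not claim that ours is optimal, and I make no claim about $\mathrm{AP}_\mu$ for singular $\mu$.

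A *disjoint stationary sequence on $\mu^+$* is a sequence of pairwise disjoint stationary sets $s_\delta\subseteq[\delta]^{<\mu}$, indexed by a stationary subset of $\mu^+\cap\operatorname{cof}(\mu)$.

**Theorem B.** Let $\mu$ be regular with $\mu^{\aleph_0}=\mu$.

1. If $\mathrm{AP}_\mu$ fails, then $\mathrm{ICNIA}(\Theta,\mu)$ holds for all $\Theta>\mu$ with $\operatorname{cf}\Theta\ge\mu$.
2. There is no disjoint stationary sequence on $\mu^+$.

Taking $\mu=(2^{\aleph_0})^+$ shows that Jakob's theorem on disjoint stationary sequences has no global version.

### Method and credit

We interleave Mitchell collapses [15] into a supercompact Radin forcing [16, 6].

The collapse is a small modification of the Jakob–Levine poset, which is built from Krueger's chain forcing. The preparation follows Unger [19]. So does the use of interleaved collapses that come from an inner model and reach past the next generic point.

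In place of guiding generics we use ultrafilters that decide open sets of collapse conditions. This adapts a device of Foreman and Woodin [6]; see also [3]. The proof of the Prikry property and the use of a repeat point follow the usual pattern for Radin forcing [8]. We prove everything we need about our version of the forcing.

### Conventions

"$\lambda$-closed", "$\lambda$-directed closed" and "$\lambda$-distributive" refer to families of size $<\lambda$. We use standard facts about Easton iterations and lifting embeddings [2], together with the following, where $\lambda$ is regular and uncountable.

- **Easton's lemma.** If $\mathbb P$ is $\lambda$-cc and $\mathbb Q$ is $\lambda$-closed, then every sequence of ordinals of length $<\lambda$ added by $\mathbb P\times\mathbb Q$ is added by $\mathbb P$.
- The product of a $\lambda$-Knaster poset and a $\lambda$-cc poset is $\lambda$-cc.
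- The term forcing $\operatorname{Term}(\mathbb P,\dot{\mathbb Q})$ consists of the names for elements of $\dot{\mathbb Q}$, ordered by what the trivial condition forces. The product $\mathbb P\times\operatorname{Term}(\mathbb P,\dot{\mathbb Q})$ projects onto $\mathbb P*\dot{\mathbb Q}$. The term forcing is $\lambda$-closed if $\dot{\mathbb Q}$ is forced to be.

**Fact 1.1.** If $|\mathbb P|\le\beta$ and $\dot{\mathbb Q}$ is forced to be $\beta^+$-cc, then $\operatorname{Term}(\mathbb P,\dot{\mathbb Q})$ is $(2^\beta)^+$-cc.

*Proof.* Given $(2^\beta)^+$ pairwise incompatible terms, colour each pair by a condition forcing them to be incompatible. Such a condition exists by the maximum principle. By the Erdős–Rado theorem, one condition forces $\beta^+$ of the terms to form an antichain, a contradiction. ∎

## 2. A local criterion

A set $S\subseteq\mu^+$ belongs to Shelah's ideal $I[\mu^+]$ if there are a sequence $\langle a_\xi:\xi<\mu^+\rangle$ in $[\mu^+]^{<\mu}$ and a club such that every $\delta\in S$ in the club is *approachable*. This means that some cofinal $e\subseteq\delta$ of order type $\operatorname{cf}\delta$ has all its proper initial segments in $\{a_\xi:\xi<\delta\}$. The property $\mathrm{AP}_\mu$ says that $\mu^+\in I[\mu^+]$.

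Call $\mathcal B\subseteq[\mu^+]^{<\mu}$ *thin* if $|\mathcal B\cap\mathcal P(\delta)|\le\mu$ for all $\delta<\mu^+$.

**Definition 2.1.** For regular uncountable $\mu$, a *$\mu$-witness* is a pair $(S,\mathcal B)$ such that:

- $S\subseteq\mu^+\cap\operatorname{cof}(\mu)$ and $S\notin I[\mu^+]$;
- $\mathcal B$ is thin;
- every $\delta\in S$ has a filtration with terms in $\mathcal B$.

A cardinal $\mu$ is *good* if it is regular and uncountable, $2^{<\mu}\le\mu^+$, and there is a $\mu$-witness.

**Lemma 2.2.** If there is a $\mu$-witness, then $\mathrm{ICNIA}(\Theta,\mu)$ holds for all $\Theta>\mu$ with $\operatorname{cf}\Theta\ge\mu$.

*Proof.* Fix a witness $(S,\mathcal B)$, a club $\mathcal C\subseteq[H(\Theta)]^{\le\mu}$, and a large regular $\chi$. Build a continuous chain $\langle N_\alpha:\alpha<\mu^+\rangle$ of elementary submodels of $H(\chi)$ of size $\mu$, together with a function $h$ on $\mu^+$, such that:

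- $(\mu+1)\cup\{\mathcal B,\mathcal C,H(\Theta)\}\subseteq N_0$;
- $h_\alpha=h\restriction\mu\cdot(1+\alpha)$ maps onto $N_\alpha$ and belongs to $N_{\alpha+1}$.

Let $a_\xi=h(\xi)$ if $h(\xi)\in[\mu^+]^{<\mu}$, and $a_\xi=\emptyset$ otherwise. For club many $\delta$ we have $N_\delta\cap\mu^+=\delta$ and $N_\delta=h[\delta]$. Choose such a $\delta\in S$ that is not approachable with respect to $\langle a_\xi\rangle$.

Let $N=N_\delta\cap H(\Theta)$. It is the union of the directed family $\mathcal C\cap N_\delta$, so $N\in\mathcal C$.

Let $\langle b_i:i<\mu\rangle$ be a filtration of $\delta$ from $\mathcal B$. Each $b_i$ is a subset of some $\alpha<\delta$. Thinness gives $\mathcal B\cap\mathcal P(\alpha)\subseteq N_\delta$, so $h[b_i]=h_\alpha[b_i]\in N_\delta$. Since $\operatorname{cf}\Theta\ge\mu$, the set $h[b_i]\cap H(\Theta)$ belongs to $H(\Theta)$, and hence to $N$. These sets form a filtration of $N$, so $N$ is internally club.

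Suppose $\langle x_i:i<\mu\rangle$ witnessed that $N$ is internally approachable. Then $\{\sup(x_i\cap\mu^+):i<\mu\}$ would be cofinal in $\delta$, of order type $\mu$, with all proper initial segments in $N_\delta=h[\delta]$. This contradicts the choice of $\delta$. ∎

The main point of the next lemma, the preservation of non-approachability, is due to Gitik and Krueger [9].

**Lemma 2.3.** A good cardinal $\mu$ remains good, with the same successor, after

(a) any forcing that adds no subset of $\mu^+$;

(b) any forcing of size $\le\mu^+$ that is a union of fewer than $\mu$ centered sets.

*Proof.* Part (a) holds because all the relevant objects are coded by subsets of $\mu^+$.

In (b) the forcing is $\mu$-cc. So it preserves cofinalities $\ge\mu$, and counting nice names gives $2^{<\mu}\le\mu^+$ in the extension. Let $(S,\mathcal B)$ be a witness. It remains to preserve $S\notin I[\mu^+]$.

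Suppose some condition forces $S\in I[\mu^+]$, and work below it. By the chain condition we may take the witnessing club $C$ in the ground model. Let $\dot a_\xi$ name the increasing enumeration of the $\xi$-th witnessing set.

Cover the nonzero elements of the Boolean completion by ultrafilters $\mathcal U_\eta$, for $\eta<\theta$, where $\theta<\mu$. If $\dot f$ names an increasing function on an ordinal with ordinal values, put
$$f^\eta=\{(i,\gamma):\|\dot f(i)=\gamma\|\in\mathcal U_\eta\}.$$
This is an increasing partial function.

Fix $\delta\in S\cap C$ and an increasing cofinal sequence $\langle\delta_i:i<\mu\rangle$ in $\delta$. Let $\dot e:\mu\to\delta$ name the increasing enumeration of a set witnessing that $\delta$ is approachable. For each $i<\mu$ choose a condition $p_i$ and ordinals $k_i<\mu$, $\xi_i<\delta$ and $\gamma_i\in[\delta_i,\delta)$ with
$$p_i\Vdash\dot e(k_i)=\gamma_i\ \text{ and }\ \dot e\restriction k_i=\dot a_{\xi_i}.$$
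Some $\mathcal U_\eta$ contains $p_i$ for unboundedly many $i$. For these $i$ we have $e^\eta(k_i)=\gamma_i$ and $e^\eta\restriction k_i=a^\eta_{\xi_i}$. So $\operatorname{ran}e^\eta$ is cofinal in $\delta$ and has order type $\mu$. Each of its proper initial segments has the form $\operatorname{ran}(a_\xi^\eta)\cap\gamma$ with $\xi,\gamma<\delta$.

In the ground model, enumerate in length $\mu^+$ all sets $\operatorname{ran}(a_\xi^\eta)\cap\gamma$ of size $<\mu$. For club many $\delta$, all those with $\xi,\gamma<\delta$ appear before $\delta$. Hence $S\in I[\mu^+]$ in the ground model, a contradiction. ∎

We can now prove Theorem B, which is not used later. The argument is in the spirit of Shelah's proofs of strong covering [18, Chapter VII].

**Proof of Theorem B.** Fix surjections $f_\beta:\mu\to\beta$ for $0<\beta<\mu^+$, and let $f_0=\emptyset$. Let $\mathcal B$ consist of those $b\in[\mu^+]^{<\mu}$ such that, for $\varepsilon=\sup b$ and some $\gamma<\mu$, one of the following holds:

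(i) $b=\bigcup_{\beta\in c}f_\beta[\gamma]$ for some countable $c\subseteq\varepsilon$;

(ii) $\operatorname{cf}\varepsilon>\omega$ and $b=\{\xi<\varepsilon:\{\beta<\varepsilon:\xi\in f_\beta[\gamma]\}\text{ is stationary in }\varepsilon\}$.

Since $\mu^{\aleph_0}=\mu$, the family $\mathcal B$ is thin.

Let $\delta<\mu^+$ have cofinality $\mu$, and let $\langle\delta_i:i<\mu\rangle$ be increasing, continuous and cofinal in $\delta$. The sets $x_\gamma=\bigcup_{i<\gamma}f_{\delta_i}[\gamma]$ form a filtration of $\delta$. For club many limit $\gamma<\mu$,
$$\sup x_\gamma=\delta_\gamma\qquad\text{and}\qquad x_\gamma\cap\delta_i=f_{\delta_i}[\gamma]\ \text{ for all }i<\gamma.$$
Fix such a $\gamma$. If $\operatorname{cf}\gamma=\omega$, then $x_\gamma$ satisfies (i). Otherwise it satisfies (ii), because $\{\delta_i:i<\gamma\}$ is club in $\delta_\gamma$. So every $\delta<\mu^+$ of cofinality $\mu$ has a filtration from $\mathcal B$.

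For (1), Shelah [17, Lemma 4.4] proved that $\mu^+\cap\operatorname{cof}(<\mu)\in I[\mu^+]$ for regular $\mu$. So if $\mathrm{AP}_\mu$ fails, then $(\mu^+\cap\operatorname{cof}(\mu),\mathcal B)$ is a $\mu$-witness, and Lemma 2.2 applies.

For (2), suppose $\langle s_\delta:\delta\in S\rangle$ is a disjoint stationary sequence, and choose $b_\delta\in s_\delta\cap\mathcal B$. By Fodor's lemma, $\mu^+$ of these distinct sets have the same supremum. This contradicts thinness. ∎

## 3. The collapse

Work in a model $W$. Call $(\tau,\mu,\lambda)$ *suitable* if $\tau<\mu<\lambda$ are infinite regular cardinals, $|\gamma|^{<\tau}<\mu$ for all $\gamma<\mu$, and $\lambda$ is Mahlo. Fix such a triple, and let $S$ be the set of inaccessibles in $(\mu,\lambda)$.

Let $\mathbb A=\operatorname{Add}(\tau,\lambda)$, the poset of partial functions $\lambda\times\tau\to2$ of size $<\tau$. It is $\mu$-Knaster. We write $p\restriction\gamma$ for $p\restriction(\gamma\times\tau)$.

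For $\nu\in S$, a *$\nu$-chain* in an extension of $W$ is a nonempty set $c\subseteq([\nu]^{<\mu})^W$ of size $<\mu$ that is well-ordered by inclusion and closed under unions of nonempty subfamilies. In particular, it has a maximum.

Let $T_\nu$ be the set of nice $\mathbb A\restriction(\nu+1)$-names $\dot c$ such that, for some $x\in W$, the trivial condition forces that $\dot c$ is a $\nu$-chain with maximum $\check x$. We always replace names by equivalent nice names.

The poset $\mathbb M=\mathbb M(\tau,\mu,\lambda)$ consists of the pairs $(p,f)$ such that $p\in\mathbb A$, $\operatorname{dom}f\in[S]^{<\mu}$, and $f(\nu)\in T_\nu$ for $\nu\in\operatorname{dom}f$. We let $(p',f')\le(p,f)$ if $p'\supseteq p$, $\operatorname{dom}f'\supseteq\operatorname{dom}f$, and for all $\nu\in\operatorname{dom}f$,
$$p'\restriction(\nu+1)\Vdash f'(\nu)\text{ end-extends }f(\nu).$$
Let $\mathbb T$ be the set of second coordinates, with $f'\le f$ if $(\emptyset,f')\le(\emptyset,f)$. We call $\mathbb A$ the *Cohen part* and $\mathbb T$ the *term part* of $\mathbb M$. Put $\mathbb M\restriction\nu=\{(p\restriction\nu,f\restriction\nu):(p,f)\in\mathbb M\}$.

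**Lemma 3.1.**

1. $\mathbb T$ is $\mu$-closed, and $\mathbb M$ is $\tau$-directed closed.
2. For $\nu\in S\cup\{\lambda\}$, the poset $\mathbb M\restriction\nu$ has size $\nu$ and is $\nu$-Knaster.
3. Let $(p_0,f_0),(p_1,f_1)\le(\emptyset,f)$. Suppose that for each $\nu\in S$, either the two conditions have the same restriction to $\nu+1$, or $p_0\restriction(\nu+1)$ and $p_1\restriction(\nu+1)$ are incompatible. Then there is $f^*\le f$ in $\mathbb T$ with $(p_k,f^*)\le(p_k,f_k)$ for $k=0,1$.
4. The identity map is a projection from $\mathbb A\times\mathbb T$ onto $\mathbb M$.

*Proof.* (1) Consider a descending sequence of length $<\mu$ in $\mathbb T$, or a directed family of size $<\tau$ in $\mathbb M$. Let $p$ be the union of the first coordinates, with $p=\emptyset$ in the first case.

Fix $\nu$ in one of the domains. The condition $p\restriction(\nu+1)$ forces the chains at $\nu$ to be pairwise comparable under end-extension. The union $x$ of their maxima lies in $([\nu]^{<\mu})^W$. At $\nu$ use the name that evaluates to the union of the chains and $\{x\}$ if $p\restriction(\nu+1)$ is in the generic filter, and to $\{x\}$ otherwise. This gives a lower bound.

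(2) This follows from the $\Delta$-system lemma, since $|T_{\nu'}|\le2^{\nu'}<\nu$ for $\nu'\in S\cap\nu$.

(3) For $\nu\in\operatorname{dom}f_0\cup\operatorname{dom}f_1$, let $x$ be the union of the maxima of those $f_k(\nu)$ that are defined. Let $f^*(\nu)$ name $f_k(\nu)\cup\{x\}$ if $p_k\restriction(\nu+1)$ is in the generic filter, and $f(\nu)\cup\{x\}$ if neither is. Undefined values are read as $\emptyset$. The hypothesis makes this definition unambiguous, and $f^*$ is as required.

(4) Apply (3) with two equal conditions. ∎

The next proposition allows enough side forcing to cover every case we shall meet. Its splitting argument is of the kind used in [15] and [12].

**Proposition 3.2.** In $W$, let $(\tau,\mu,\lambda)$ be suitable, and suppose that:

- $\mathbb L$ is $\mu$-cc and has size $<\lambda$;
- $\mathbb K$ is $\mu$-closed and is $\chi$-cc for some $\chi<\lambda$;
- $\mathbb C$ is $\lambda$-closed.

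Let $G$ be generic for $\mathbb L\times\mathbb M\times\mathbb K\times\mathbb C$. Then $\mu$ is good and $\mu^+=\lambda$ in every model $W'$ of ZFC with $W[G_{\mathbb L}\times G_{\mathbb M}]\subseteq W'\subseteq W[G]$.

*Proof.* Forcing with $\mathbb C$ adds no sequences of length $<\lambda$ and preserves the stationarity of $S$. So it changes neither $\mathbb M$ nor the hypotheses on $\mathbb L$ and $\mathbb K$. In analysing $W[G]$ we may therefore absorb $\mathbb C$ into the ground model.

Let $\mathbb P=\mathbb L\times\mathbb M\times\mathbb K$. It is $\lambda$-cc, so $\lambda$ stays regular and $S$ stays stationary. It is also a projection of $(\mathbb L\times\mathbb A)\times(\mathbb T\times\mathbb K)$, where the first factor is $\mu$-cc and the second is $\mu$-closed. By Easton's lemma, all sequences of ordinals of length $<\mu$ in $W[G]$ lie in $W[G_{\mathbb L}\times G_{\mathbb A}]$. So $\mu$ stays regular, and counting names gives $2^{<\mu}\le\lambda$ in $W'$.

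For $\nu\in S$, take the union of the chains at $\nu$ given by $G_{\mathbb M}$. This is a continuous chain from $([\nu]^{<\mu})^W$, and its proper initial segments have size $<\mu$. By density its union is $\nu$. So it has order type $\mu$ and is a filtration of $\nu$. Also $\operatorname{cf}\nu\ge\mu$ in $W[G]$, by the previous paragraph.

Thus, in both $W'$ and $W[G]$, we have $\lambda=\mu^+$ and $S\subseteq\operatorname{cof}(\mu)$. The family $([\lambda]^{<\mu})^W$ is thin and provides the required filtrations. Membership of $S$ in $I[\lambda]$ would pass from $W'$ up to $W[G]$. So it remains to show that $S\notin I[\lambda]$ in $W[G]$.

Suppose $\langle a_\xi:\xi<\lambda\rangle$ witnesses the contrary. Each $a_\xi$ lies in $W[G_{\mathbb L}\times G_{\mathbb A}\restriction\eta]$ for some $\eta<\lambda$. Since $S$ is stationary, there are $\nu\in S$ above $|\mathbb L|$ and $\chi$, a name $\dot e$, and a condition $r_*\in\mathbb P$ forcing:

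> $\dot e:\mu\to\nu$ is cofinal, and its proper initial segments lie in $W[G_{\mathbb L}\times G_{\mathbb A}\restriction\nu]$.

The poset $\mathbb P\restriction\nu=\mathbb L\times(\mathbb M\restriction\nu)\times\mathbb K$ is $\nu$-cc.

**Claim.** For every $r\le r_*$ there are $\delta<\mu$ and $r^0,r^1\le r$ such that $r^0$ and $r^1$ force different values for $\dot e(\delta)$, have the same restriction to $\mathbb P\restriction\nu$, and have $\mathbb A$-coordinates that are incompatible on $\{\nu\}\times\tau$.

Since $\dot e$ is forced to be cofinal and $\nu>\mu$ is regular in $W$, some $\dot e(\delta)$ has $\nu$ possible values below $r$. Choose an extension of $r$ for each value. Two of these have compatible restrictions to $\mathbb P\restriction\nu$. Replace both restrictions by a common extension. Then assign opposite bits at a coordinate in $\{\nu\}\times\tau$ used by neither condition. This proves the claim.

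Write conditions of $\mathbb P$ as $(c,d)$ with $c\in\mathbb L\times\mathbb A$ and $d\in\mathbb T\times\mathbb K$, and let $r_*=(c_*,d_0)$. We build a descending sequence $\langle d_i:i<\mu\rangle$ in $\mathbb T\times\mathbb K$, taking lower bounds at limits, together with $\delta_i$, $c_i^0$ and $c_i^1$.

At stage $i$, let $\gamma_i=\sup_{k<i}(\delta_k+1)$. Extend $(c_*,d_i)$ to force $\dot e\restriction\gamma_i=\dot b_i$, where $\dot b_i$ is an $\mathbb L\times(\mathbb A\restriction\nu)$-name for a function $\gamma_i\to\nu$. Apply the claim below this extension, and then Lemma 3.1(3). We obtain $\delta_i$, $c_i^0$, $c_i^1$ and $d_{i+1}\le d_i$ such that:

- $c_i^0$ and $c_i^1$ have the same restriction to $\mathbb L\times(\mathbb A\restriction\nu)$;
- $(c_i^0,d_{i+1})$ and $(c_i^1,d_{i+1})$ both force $\dot e\restriction\gamma_i=\dot b_i$;
- these two conditions force different values for $\dot e(\delta_i)$.

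The poset of pairs $(c^0,c^1)$ with the same restriction to $\mathbb L\times(\mathbb A\restriction\nu)$ is isomorphic to $\mathbb L\times\mathbb A$, so it is $\mu$-cc. Hence for some $i<k$ the pairs $(c_i^0,c_i^1)$ and $(c_k^0,c_k^1)$ have a common extension $(c^0,c^1)$ in it. Strengthen the common restriction to decide $\dot b_k(\delta_i)$.

By stage $k$, the conditions $(c^0,d_{k+1})$ and $(c^1,d_{k+1})$ force the same value for $\dot e(\delta_i)$. By stage $i$, they force different values. This is a contradiction. ∎

## 4. The preparation

In $V_0$, let $\kappa$ be supercompact with five Mahlo cardinals above it. Let $E$ be the set of measurable cardinals $\le\kappa$. For $\alpha\in E$, put $\alpha_0=\alpha$, and let $\alpha_1<\dots<\alpha_5$ be the next five Mahlo cardinals. They lie below the next measurable cardinal. All this notation refers permanently to $V_0$.

Let $G_0$ be generic for the Easton support iteration of length $\kappa+1$ that is trivial outside $E$, and at $\alpha\in E$ forces over $W_\alpha=V_0[G_0\restriction\alpha]$ with
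$$\mathbb S_\alpha=\prod_{i<4}\mathbb M(\alpha_i,\alpha_{i+1},\alpha_{i+2})^{W_\alpha}.$$
Put $V=V_0[G_0]$.

The poset $\mathbb S_\alpha$ is $\alpha$-directed closed and has size $\alpha_5$. The usual analysis of Easton iterations gives the following for $\alpha\in E$.

- The iteration below $\alpha$ has size $\le\alpha$. So the Mahlo cardinals above $\alpha$ remain Mahlo in $W_\alpha$.
- The iteration from $\alpha$ on is $\alpha$-closed in $W_\alpha$. The part strictly above $\alpha$ is forced to be $\beta$-closed, where $\beta$ is the next member of $E$.
- $\alpha$ is inaccessible in $W_\alpha$ and in $V$.

For $\alpha<\beta$ in $E$, define
$$\mathbb Q(\alpha,\beta)=\mathbb M(\alpha_4,\alpha_5,\beta_1)^{W_\alpha},\qquad \mathbb Q(0,\beta)=\mathbb M(\omega,\omega_1,\beta_1)^{V_0}.$$
The second definition is made for every $\beta\in E$. When $\alpha=0$, we read $W_\alpha$ as $V_0$, $\mathbb S_\alpha$ as the trivial poset, and $\alpha_5$ as $\omega_1$.

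**Proposition 4.1.**

(a) Let $\alpha\in E\cup\{0\}$ and $\alpha<\beta\in E$. Over $V$, the poset $\mathbb Q(\alpha,\beta)$ forces that $\alpha_5$ is good with successor $\beta_1$.

(b) Let $\alpha<\beta$ be in $E$ and let $2\le i\le4$. Over $V$, the poset $\mathbb Q(\alpha,\beta)$ forces that $\alpha_i$ is good with successor $\alpha_{i+1}$.

(c) Let $\gamma<\alpha<\beta$ be in $E\cup\{0\}$. Over $V$, the poset $\mathbb Q(\gamma,\alpha)\times\mathbb Q(\alpha,\beta)$ forces that $\alpha_1$ is good with successor $\alpha_2$.

(d) In $V$, for $\alpha\in E$ and $1\le i\le4$, the cardinal $\alpha_i$ is good with successor $\alpha_{i+1}$.

*Proof.* In each case we find a product $\mathbb L\times\mathbb M\times\mathbb K\times\mathbb C$ in $W_\alpha$, as in Proposition 3.2, that projects onto the forcing leading from $W_\alpha$ to the model in question. That model will contain the generics for $\mathbb L$ and $\mathbb M$. After forcing with the quotient, we can apply Proposition 3.2 with that model as $W'$.

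(a) Write the iteration from $\alpha$ on as $\mathbb S_\alpha*\dot{\mathbb I}*\dot{\mathbb S}_\beta*\dot{\mathbb J}$. By Lemma 3.1, in $W_\beta$ the poset $\mathbb S_\beta$ is a projection of $\operatorname{Add}(\beta,\beta_2)\times\mathbb D$, where $\mathbb D$ is $\beta_1$-closed. Take $\mathbb L=\mathbb S_\alpha$, $\mathbb M=\mathbb Q(\alpha,\beta)$, and
$$\mathbb K=\operatorname{Term}\big(\mathbb S_\alpha,\ \dot{\mathbb I}*\operatorname{Add}(\beta,\beta_2)\big),$$
$$\mathbb C=\operatorname{Term}(\mathbb S_\alpha*\dot{\mathbb I},\ \dot{\mathbb D})\times\operatorname{Term}(\mathbb S_\alpha*\dot{\mathbb I}*\dot{\mathbb S}_\beta,\ \dot{\mathbb J}).$$
The poset $\mathbb L$ is $\alpha_5$-cc of size $\le\alpha_5$, and $\mathbb C$ is $\beta_1$-closed. The iteration $\dot{\mathbb I}*\operatorname{Add}(\beta,\beta_2)$ is forced to be $\alpha_5$-closed and $\beta^+$-cc. So $\mathbb K$ is $\alpha_5$-closed, and it is $(2^\beta)^+$-cc by Fact 1.1. In $W_\alpha$ we have $(2^\beta)^+<\beta_1$.

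(b), (c) Let $\mathbb M_0,\dots,\mathbb M_3$ be the factors of $\mathbb S_\alpha$, and let $\mathbb M_4=\mathbb Q(\alpha,\beta)$. Let $\mathbb A_k$ and $\mathbb T_k$ be the Cohen and term parts of $\mathbb M_k$. Let $\mathbb U$ be the term forcing over $\mathbb S_\alpha$ for the rest of the iteration; it is $\alpha_5$-closed. To treat $\alpha_i$, where $1\le i\le4$, take
$$\mathbb M=\mathbb M_{i-1},\qquad\mathbb K=\mathbb A_i,\qquad\mathbb C=\mathbb T_i\times\prod_{i<k\le4}\mathbb M_k\times\mathbb U.$$
In $W_\alpha$, the poset $\mathbb K$ is $\alpha_i$-closed and $\alpha_i^+$-cc, and $\mathbb C$ is $\alpha_{i+1}$-closed.

For $i\ge2$, take $\mathbb L=\prod_{k<i-1}\mathbb M_k$, which is $\alpha_i$-cc of size $\alpha_i$. For $i=1$, take $\mathbb L=\mathbb Q(\gamma,\alpha)$. It has size $\alpha_1$ and is $\alpha_1$-Knaster in $W_\gamma$. It remains $\alpha_1$-cc in $W_\alpha$, which is an extension of $W_\gamma$ by forcing of size $\le\alpha$.

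(d) Use the same argument with the posets $\mathbb Q(\cdot,\cdot)$ omitted. ∎

Write $\theta_\alpha=\alpha_1$. By (d) and the $\alpha$-closure of the iteration from $\alpha$ on, the model $V$ satisfies
$$\theta_\alpha^{<\alpha}=\theta_\alpha,\qquad\theta_\alpha^+=\alpha_2,\qquad2^{\theta_\alpha}\le\alpha_3.$$

From now on, each $\mathbb Q(\alpha,\beta)$ carries its separative preorder: $q'\le q$ if every extension of $q'$ is compatible with $q$. This preorder is absolute and gives the same generic extensions.

**Lemma 4.2.** For $\alpha<\beta$ in $E$, the poset $\mathbb Q(\alpha,\beta)$ is $\alpha_4$-distributive in $V$. In particular, the intersection of $2^{\theta_\alpha}$ dense open subsets of it is dense.

*Proof.* Use the notation of the last proof. The extension of $V$ by $\mathbb Q(\alpha,\beta)$ is contained in an extension of $W_\alpha$ by
$$(\mathbb M_0\times\mathbb M_1\times\mathbb M_2\times\mathbb A_3)\times(\mathbb T_3\times\mathbb M_4\times\mathbb U).$$
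The first factor is $\alpha_4$-cc and its generic belongs to $V$. The second is $\alpha_4$-closed. By Easton's lemma, $\mathbb Q(\alpha,\beta)$ adds no sequences of ordinals of length $<\alpha_4$ to $V$. For a separative preorder this is equivalent to distributivity. ∎

**Lemma 4.3.** There are a generic extension $V'$ of $V$ with no new $\kappa_5$-sequences of ordinals and, in $V'$, an elementary embedding $j:V\to M$ such that:

1. $\operatorname{crit}j=\kappa$, $j(\kappa)>\kappa_5$, and $M$ is closed under $\kappa_5$-sequences in $V'$;
2. $\kappa\in j(E)$, and the $j$-images of our parameters give the same values to $\kappa_1,\dots,\kappa_5$ and to $\mathbb Q(\alpha,\kappa)$ for $\alpha\in E\cap\kappa$.

*Proof.* Let $j:V_0\to M_0$ witness that $\kappa$ is $\kappa_5$-supercompact. The models $V_0$ and $M_0$ have the same sets of rank $\le\kappa_5$. So the image of the iteration begins with the iteration itself, and (2) will hold for the lifted embedding.

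The model $M_0[G_0]$ is closed under $\kappa_5$-sequences in $V$. The remainder of the image iteration is $\kappa_5^+$-closed in $M_0[G_0]$, and hence in $V$. Force over $V$ with its part below $j(\kappa)$, and lift $j$ to $W_\kappa$.

The pointwise image of the $\mathbb S_\kappa$-generic belongs to the target model. It is a directed subset of $j(\mathbb S_\kappa)$ of size $<j(\kappa)$, so it has a lower bound. Force below that bound and lift again. The resulting extension $V'$ has no new $\kappa_5$-sequences of ordinals, so all such sequences lie in $M_0[G_0]\subseteq M$. ∎

## 5. The Radin forcing

Work in $V$. Let $\theta=\theta_\kappa$, and let $Z$ be the set of elements of $W_\kappa$ of rank $<\theta$. Then $|Z|=\theta$. For $\alpha\in E\cap\kappa$, put $Q_\alpha=\mathbb Q(\alpha,\kappa)$, so that $Q_\alpha\subseteq Z$.

### 5.1 Points

A *base* is a set $x\subseteq Z$ such that:

- $\kappa_x:=x\cap\kappa$ belongs to $E$, and $|x|=\theta_{\kappa_x}$;
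- for every $\alpha\in E\cap\kappa_x$, the suborder $Q_\alpha\cap x$ is isomorphic to $\mathbb Q(\alpha,\kappa_x)$.

In particular, $Z$ is a base.

We define *points* by recursion on $\kappa_x$. A point has the form
$$w=(x_w,\langle U^w_\xi:\xi<\ell_w\rangle),$$
where $x_w$ is a base. Write $\kappa_w=\kappa_{x_w}$ and $\theta_w=|x_w|$. Write $v\prec w$ if $v$ is a point, $x_v\subseteq x_w$ and $\kappa_v<\kappa_w$. Put
$$Y_w=\{(v,q):v\prec w,\ q\in Q_{\kappa_v}\cap x_w\},\qquad F_w=\bigcap_{\xi<\ell_w}U^w_\xi.$$
The set $Y_w$ depends only on $x_w$. An empty intersection of ultrafilters on $Y_w$ is read as $\mathcal P(Y_w)$.

A set $D\subseteq Y_w$ is *open* if it is closed under strengthening second coordinates within $x_w$. For such $D$, let $D^\perp$ be the set of $(v,q)\in Y_w$ such that $(v,q')\notin D$ for all $q'\le q$. It is open and disjoint from $D$.

For $w$ to be a point, we require that $\ell_w<(2^{\theta_w})^+$, and that each $U_\xi=U_\xi^w$ be a $\kappa_w$-complete ultrafilter on $Y_w$ satisfying the following.

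- **(P1)** If $z\in x_w$, then $\{(v,q):z\in x_v\}\in U_\xi$.
- **(P2)** If $A_y\in U_\xi$ for all $y\in Y_w$, then $\{(v,q):\forall y\in Y_v\ (v,q)\in A_y\}\in U_\xi$.
- **(P3)** For $A\subseteq Y_w$, we have $A\in\bigcap_{\zeta<\xi}U_\zeta$ if and only if $\{(v,q):A\cap Y_v\in F_v\}\in U_\xi$.
- **(P4)** If $D\subseteq Y_w$ is open, then $D\cup D^\perp\in U_\xi$.

If $v\prec w$, then $Y_v\subseteq Y_w$ and $2^{\theta_v}<\kappa_w$. By induction, $|Y_w|\le\theta_w$. Indeed, there are at most $\theta_w^{<\kappa_w}=\theta_w$ possible bases $x_v$, and each carries fewer than $\kappa_w$ points.

For $A\subseteq Y_w$ and $y\in Y_w$, let
$$A/y=\{(v,q)\in A:y\in Y_v\}.$$
By (P1) and completeness, $Y_w/y\in F_w$. So if $A$ is an open member of $F_w$, then so is $A/y$.

### 5.2 Conditions

A *block* is a quadruple $\langle v,q,A,w\rangle$ such that $(v,q)\in Y_w$, the set $A$ is an open member of $F_w$, and $A=A/(v,q)$.

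For points $a\prec u$, a condition in $\mathbb R(a,u)$ is a sequence
$$p=\langle w_0,q_0,A_0,w_1,\dots,w_{n-1},q_{n-1},A_{n-1},w_n\rangle$$
with $w_0=a$ and $w_n=u$, in which each $\langle w_i,q_i,A_i,w_{i+1}\rangle$ is a block. We let $\mathbb R(a,a)$ be the trivial poset.

We put $p'\le p$ if every $w_i$ occurs in $p'$, and every block $\langle v,q,A,w\rangle$ of $p'$ with $\kappa_{w_i}\le\kappa_v<\kappa_{w_{i+1}}$ satisfies:

- $A\subseteq A_i$;
- $q\le q_i$, if $v=w_i$;
- $(v,q)\in A_i$, if $v\ne w_i$.

This relation is transitive because the sets $A_i$ are open. We use three basic operations.

**Factorization.** If $w$ occurs in $p$, then splitting conditions at $w$ identifies the cone below $p$ with the product of a cone in $\mathbb R(a,w)$ and a cone in $\mathbb R(w,u)$.

**Insertion.** Suppose $\langle v,q,A,w\rangle$ is a block of $p$, that $(v',r)\in A$, and that $A\cap Y_{v'}\in F_{v'}$. We can extend $p$ by replacing this block with
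$$\langle v,\ q,\ A\cap Y_{v'},\ v',\ r,\ A/(v',r),\ w\rangle.$$
By (P3), the set of pairs $(v',r)$ that can be inserted belongs to every $U^w_\xi$.

**Diagonal intersection.** A *stem* is a sequence $s$ obtained by deleting the last two entries of a condition. Let $y(s)=(w_{n-1},q_{n-1})$ be its last pair. For open $A\in F_u$, put
$$s*A=s^\frown\langle A/y(s),u\rangle.$$
Fewer than $\kappa_u$ stems have any given last pair. Suppose an open $A_s\in F_u$ is given for each stem $s$. By completeness and (P2), the set
$$A=\{(w,r)\in Y_u:(w,r)\in A_s\text{ whenever }y(s)\in Y_w\}$$
is an open member of $F_u$. It satisfies $A/y(s)\subseteq A_s$ for all $s$.

There are at most $\theta_u$ stems, and finitely many conditions with the same stem have a common extension. Therefore
$$\mathbb R(a,u)\text{ has size at most }2^{\theta_u}\text{ and is a union of }\theta_u\text{ centered sets.}\tag{$\dagger$}$$

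### 5.3 The Prikry property

**Lemma 5.1.** Let $a\prec u$, and let $\sigma$ be a sentence of the forcing language of $\mathbb R(a,u)$. The set of $q$ such that some condition $\langle a,q,A,u\rangle$ decides $\sigma$ is dense and open in $Q_{\kappa_a}\cap x_u$.

*Proof.* Write $U_\xi=U_\xi^u$. Call a stem $s$ *positive* if $s*A\Vdash\sigma$ for some $A$. Strengthening the last entry of a stem preserves positivity. By diagonal intersection, fix an open $A^*\in F_u$ such that $s*A^*\Vdash\sigma$ for all positive $s$.

For each stem $s$, define the open set
$$D_s=\{(w,r)\in Y_u:s^\frown\langle B,w,r\rangle\text{ is a positive stem for some }B\}.$$

**Claim.** If $D_s\in U_\xi$ for some $\xi<\ell_u$, then $s$ is positive.

For each $y\in D_s$ choose a witness $B_y$. Let
$$B=\{z\in Y_u:\{y\in D_s:z\in B_y\}\in U_\xi\}.$$
By (P2), we have $B\cap Y_w=B_{(w,r)}$ for $U_\xi$-almost all $(w,r)$. Any two members of $Y_u$ lie in $Y_w$ for almost all $(w,r)$, so $B$ is open. By (P3), $B\in U_\zeta$ for all $\zeta<\xi$. Define three open subsets of $Y_u$:
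$$X_0=\{(w,r)\in B:B\cap Y_w\in F_w\},$$
$$X_1=\{(w,r):s^\frown\langle B\cap Y_w,w,r\rangle\text{ is a positive stem}\},$$
$$X_2=\{(w,r):X_1\cap Y_w\in U^w_\eta\text{ for some }\eta<\ell_w\}.$$
We have $X_1\in U_\xi$. Applying (P3) to $B$ gives $X_0\in U_\zeta$ for $\zeta<\xi$. Applying (P3) to $Y_u\setminus X_1$ gives $X_2\in U_\zeta$ for $\xi<\zeta<\ell_u$. Hence
$$A=A^*\cap(X_0\cup X_1\cup X_2)\in F_u.$$
We show that every $p\le s*A$ has an extension forcing $\sigma$.

Let $v$ be the last point of $s$. List the pairs of $p$ strictly after $v$ as $(w_1,r_1),\dots,(w_k,r_k)$, and put $w_{k+1}=u$. Let $i$ be least such that $i=k+1$ or $(w_i,r_i)\notin X_0$.

If $i=k+1$ or $(w_i,r_i)\in X_2$, then $X_1\cap Y_{w_i}$ belongs to one of the ultrafilters of $w_i$. In that case we can insert a pair from $X_1$ immediately before $w_i$. So, after extending $p$ and renumbering, we may assume that
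$$(w_l,r_l)\in X_0\ \text{ for }l<i,\qquad(w_i,r_i)\in X_1.$$

For $1\le l\le i$ we now have $B\cap Y_{w_l}\in F_{w_l}$. For each such $l$, intersect the set immediately preceding $w_l$ in $p$ with $B$. This gives a condition $p'\le p$. Let
$$s'=s^\frown\langle B\cap Y_{w_i},w_i,r_i\rangle,$$
which is a positive stem.

All pairs and sets of $p'$ between $v$ and $w_i$ come from $B\cap Y_{w_i}$. All pairs and sets after $(w_i,r_i)$ come from $A^*/(w_i,r_i)$. Thus $p'\le s'*A^*$, and so $p'\Vdash\sigma$. This proves the claim.

If $s$ is not positive, then $D_s^\perp\in F_u$, by the claim and (P4). Take a diagonal intersection $A^\sigma$ of these sets. It has the following property:

> If $s^\frown\langle B,w,r\rangle$ is positive and $(w,r)\in A^\sigma$, then $s$ is positive.

Construct $A^{\neg\sigma}$ in the same way. Given $q\in Q_{\kappa_a}\cap x_u$, choose an extension of $\langle a,q\rangle*(A^\sigma\cap A^{\neg\sigma})$ that decides $\sigma$. By symmetry, assume it forces $\sigma$. Its stem is positive, and all its pairs except the first lie in $A^\sigma$. Removing these pairs one at a time from the right gives a positive stem $\langle a,q'\rangle$ with $q'\le q$.

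This proves density. Openness holds because strengthening the last entry preserves positivity. ∎

**Lemma 5.2.** For all $a\prec u$, the poset $\mathbb R(a,u)$ adds no subsets of $(2^{\theta_a})^V$.

*Proof.* Let $\dot b$ name such a subset. We show that every condition $p$ has an extension forcing $\dot b$ to equal a set in $V$. We use induction on the number of blocks of $p$, simultaneously for all $a$, $u$ and $\dot b$.

Suppose $p=\langle a,q,A,u\rangle$. We have $Q_{\kappa_a}\cap x_u\cong\mathbb Q(\kappa_a,\kappa_u)$. By Lemmas 4.2 and 5.1, there is $q'\le q$ such that for every $i<2^{\theta_a}$ some $\langle a,q',A_i,u\rangle$ decides whether $i\in\dot b$. Since $2^{\theta_a}<\kappa_u$, the sequence $\langle a,q',A\cap\bigcap_iA_i,u\rangle$ is a condition, and it is as required.

Otherwise, let $w$ be the last point of $p$ before $u$, and factor $p$ as $(p^-,p^+)\in\mathbb R(a,w)\times\mathbb R(w,u)$. In the extension by the second factor, $\dot b$ has a nice $\mathbb R(a,w)$-name. By $(\dagger)$, this name is coded by a subset of $(2^{\theta_w})^V$. By the one-block case, some extension of $p^+$ forces it to equal a name in $V$. Apply the induction hypothesis to that name and $p^-$. ∎

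### 5.4 The top point

**Lemma 5.3.** There is a point $u$ with $x_u=Z$ and $\ell_u>0$ such that $\mathbb R(a,u)$ preserves the regularity of $\kappa$ for every $a\prec u$.

*Proof.* Use $j:V\to M$ from Lemma 4.3. The models $V$, $V'$ and $M$ have the same subsets of $\kappa_5$, and $(2^\theta)^+\le\kappa_4$. Let $Y$ be the set $Y_t$ for points $t$ with base $Z$.

*Step 1: copying points.* The set $j[Z]$ is a base in $M$. Indeed, its intersection with $j(\kappa)$ is $\kappa$, it has size $\theta$, and $j(Q_\alpha)\cap j[Z]=j[Q_\alpha]\cong\mathbb Q(\alpha,\kappa)$ for $\alpha\in E\cap\kappa$.

The set of pairs that $M$ associates with this base is exactly $j[Y]$. To see this, let $x'\subseteq j[Z]$ be a base of $M$ with $\kappa_{x'}<\kappa$. It has size $<\kappa$, so $x'=j[x]=j(x)$ for some $x\in V$, and $x$ is a base by elementarity. There are fewer than $\kappa$ points with base $x$, so every point of $M$ with base $x'$ is $j(v)$ for one of them. Conversely, if $\kappa_v<\kappa$, then $j(v)$ has base $j[x_v]\subseteq j[Z]$.

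For a point $t\in V$ with base $Z$, put
$$\hat t=\big(j[Z],\ \langle\{j[A]:A\in U_\xi^t\}:\xi<\ell_t\rangle\big).$$
This belongs to $M$ by closure. The bijection $j\restriction Y$ also belongs to $M$. It matches the subsets of $Y$ in $V$, and the sequences of at most $\theta$ such subsets, with the corresponding objects over $j[Y]$ in $M$. It preserves the order on second coordinates and the relations $z\in x_v$ and $y\in Y_v$.

For $\kappa_v<\kappa$ and $A\subseteq Y$ we have $j[A]\cap Y_{j(v)}=j(A\cap Y_v)$. So the relation $A\cap Y_v\in F_v$ is preserved too. Hence completeness and (P1)–(P4) transfer, and $\hat t$ is a point in $M$.

*Step 2: constructing the ultrafilters.* In $V'$ we recursively define $U_\xi$ for $\xi<(2^\theta)^+$, so that each $t_\xi=(Z,\langle U_\zeta:\zeta<\xi\rangle)$ is a point in $V$. Each $t_\xi$ belongs to $V$, because it is coded by a subset of $\xi\times\mathcal P(Y)^V$, a set of size $\le\kappa_5$. At limit stages there is nothing further to check.

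Given $t_\xi$, let $Q^*$ be the poset $\mathbb Q(\kappa,j(\kappa))$ of $M$. For each open $D\subseteq Y$, the set
$$\{q\in Q^*:(\hat t_\xi,q)\in j(D\cup D^\perp)\}$$
is dense and open. The family of these sets belongs to $M$ and has size $\le2^\theta$. By Lemma 4.2 in $M$, we can choose $q_\xi$ in all of them. Define
$$U_\xi=\{A\subseteq Y:(\hat t_\xi,q_\xi)\in j(A)\}.$$

This is a $\kappa$-complete ultrafilter. Properties (P1) and (P2) hold because $\hat t_\xi$ has base $j[Z]$ and $Y_{\hat t_\xi}=j[Y]$. Property (P4) holds by the choice of $q_\xi$. For (P3), note that $j(A)\cap j[Y]=j[A]$, so
$$\{(v,q):A\cap Y_v\in F_v\}\in U_\xi\iff j[A]\in F_{\hat t_\xi}\iff A\in\bigcap_{\zeta<\xi}U_\zeta.$$

The families $\bigcap_{\zeta<\xi}U_\zeta$ decrease with $\xi$, and $Y$ has at most $2^\theta$ subsets. So there is $\rho$ with $0<\rho<(2^\theta)^+$ and $\bigcap_{\zeta<\rho}U_\zeta\subseteq U_\rho$. Let $u=t_\rho$. Then
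$$(\hat u,q_\rho)\in j(A)\quad\text{for every }A\in F_u.$$

*Step 3: regularity.* Let
$$A^\infty=\Big(\bigcap\{j(A):A\in F_u\text{ is open}\}\Big)\big/(\hat u,q_\rho).$$
By the closure of $M$ and $j(\kappa)$-completeness, this is an open member of $F_{j(u)}$. For a condition $p=s^\frown\langle A,u\rangle$ in $\mathbb R(a,u)$, put
$$\hat p=j(s)^\frown\langle j[A],\ \hat u,\ q_\rho,\ A^\infty,\ j(u)\rangle.$$
This is a condition extending $j(p)$.

Send $p$ to the part of $\hat p$ ending at $\hat u$. This map is an isomorphism from $\mathbb R(a,u)$ onto the poset $\mathbb R(j(a),\hat u)$ of $M$. It is onto by Step 1 and the fact that fewer than $\kappa$ stems have any given last pair. The part of $\hat p$ above $\hat u$ does not depend on $p$. So by factorization, if $D$ is dense below $p$, then every extension of $\hat p$ is compatible with $\hat r$ for some $r\in D$.

Suppose $p$ forces $\dot f:\gamma\to\kappa$, where $\gamma<\kappa$. If $r\le p$ forces $\dot f(i)=\eta$, then $\hat r$ forces $j(\dot f)(i)=\eta$, and $\eta<\kappa$. By the previous paragraph, $\hat p$ forces $\operatorname{ran}j(\dot f)\subseteq\kappa$. Thus, in $M$, some extension of $j(p)$ forces $j(\dot f)$ to be bounded in $j(\kappa)$. By elementarity, some extension of $p$ forces $\dot f$ to be bounded in $\kappa$. ∎

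## 6. Proof of Theorem A

Fix $u$ as in Lemma 5.3 and a point $a\prec u$. Such a point exists because $Y_u$ carries an ultrafilter. Let $g_0\times G$ be generic over $V$ for
$$\mathbb Q(0,\kappa_a)\times\mathbb R(a,u),$$
and let $V^*=V[g_0\times G]$. Since the first factor has size $<\kappa$, the cardinal $\kappa$ is regular in $V^*$.

Let $\Gamma$ be the set of points other than $u$ that occur in conditions in $G$. It is well-ordered by $\prec$, with least element $a$. Put $C=\{\kappa_w:w\in\Gamma\}$. For $w\in\Gamma$, let $G\restriction w$ be the induced $\mathbb R(a,w)$-generic, and put $V^w=V[g_0\times G\restriction w]$.

**Lemma 6.1.**

1. If $w\in\Gamma\cup\{u\}$, $w\ne a$ and $\ell_w>0$, then $\kappa_w$ is a limit point of $C$, and $|\theta_w|\le\kappa_w$ in $V^*$.
2. If $w\in\Gamma\setminus\{a\}$ and $\ell_w=0$, then $w$ has an immediate predecessor $v$ in $\Gamma$. Moreover, $V^w=V^v[g]$ for some $g$ that is $\mathbb Q(\kappa_v,\kappa_w)$-generic over $V^v$.
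3. $C$ is closed and unbounded in $\kappa$.
4. For $w\in\Gamma$, every subset of $\theta_w$ in $V^*$ belongs to $V^w$.
5. Every limit point of $C$, including $\kappa$, is a strong limit cardinal in $V^*$.

*Proof.* (1) By (P1), insertion and genericity,
$$x_w=\bigcup\{x_v:v\in\Gamma,\ v\prec w\}.$$
Intersecting with $\kappa$ shows that $\kappa_w$ is a limit point of $C$. The union has at most $\kappa_w$ terms, each of size $<\kappa_w$, so $|\theta_w|\le\kappa_w$.

(2) Here $\emptyset\in F_w$. So by density some condition in $G$ has a block $\langle v,q,\emptyset,w\rangle$. The cone below this block is isomorphic to the cone below $q$ in $Q_{\kappa_v}\cap x_w\cong\mathbb Q(\kappa_v,\kappa_w)$. Now use factorization.

(3) Unboundedness follows from (1) applied to $u$. Suppose $p$ forces that $\delta<\kappa$ is a limit point of $C$ outside $C$. Then $p$ has a block $\langle v,q,A,w\rangle$ with $\kappa_v<\delta<\kappa_w$. By (P1) we may shrink $A$ to the pairs $(v',r)$ with $\kappa_{v'}>\delta$. The resulting condition forces $C\cap(\kappa_v,\delta)=\emptyset$, a contradiction.

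(4) Factor the forcing at $w$. By $(\dagger)$, the lower factor $\mathbb Q(0,\kappa_a)\times\mathbb R(a,w)$ has size at most $(2^{\theta_w})^V$. In the extension by the upper factor, the given subset has a nice name for the lower factor. This name is coded by a subset of $(2^{\theta_w})^V$, so it belongs to $V$ by Lemma 5.2.

(5) Let $\delta$ be a limit point of $C$ and let $\gamma<\delta$. Choose $w\in\Gamma$ with $\gamma<\kappa_w<\delta$, and let $\beta<\delta$ be the next member of $C$. The cardinal $\beta$ is inaccessible in $V$, and it remains so in $V^w$, which is an extension by forcing of size $<\beta$. By (4), in $V^*$ the set $\mathcal P(\gamma)$ injects into $\beta$. Since this holds for all $\gamma<\delta$, the ordinal $\delta$ is a strong limit cardinal. ∎

**Lemma 6.2.** In $V^*$, every uncountable cardinal below $\kappa$ is either good or a limit point of $C$.

*Proof.* By Proposition 4.1(a), in $V^a=V[g_0]$ the cardinal $\omega_1$ is preserved and is good with successor $\theta_a$. By Lemmas 6.1(4) and 2.3(a), the same holds in $V^*$.

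Now fix $w\in\Gamma$, and let $w'$ be its successor in $\Gamma$. Put $\alpha=\kappa_w$ and $\beta=\kappa_{w'}$. By Lemma 6.1(1) and (2),
$$V^{w'}=V[g][g_0\times G\restriction w],$$
where $g$ is $\mathbb Q(\alpha,\beta)$-generic over $V$. By Lemmas 6.1(4) and 2.3(a), any cardinal that is good in $V^{w'}$ with successor $\le\beta_1$ remains good in $V^*$, with the same successor.

*The cardinals $\alpha_2,\dots,\alpha_5$.* By Proposition 4.1(a) and (b), these are good in $V[g]$, with respective successors $\alpha_3,\alpha_4,\alpha_5,\beta_1$. By $(\dagger)$, the poset $\mathbb Q(0,\kappa_a)\times\mathbb R(a,w)$ has size $\le\alpha_3$ and is a union of $\alpha_1$ centered sets. By Lemma 2.3(b), the four cardinals remain good, with the same successors, in $V^{w'}$. Hence they do so in $V^*$.

*The cardinal $\alpha_1$, when $\alpha$ is not a limit point of $C$.* If $w=a$, then $V^{w'}=V[g_0\times g]$, and Proposition 4.1(c) applies directly. Otherwise, let $v$ be the predecessor of $w$. Then
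$$V^{w'}=V[g^-\times g][g_0\times G\restriction v],$$
where $g^-\times g$ is generic for $\mathbb Q(\kappa_v,\alpha)\times\mathbb Q(\alpha,\beta)$. The last forcing has size $<\alpha$, so Proposition 4.1(c) and Lemma 2.3(b) apply. In both cases $\alpha_1$ is good with successor $\alpha_2$ in $V^{w'}$, and hence in $V^*$.

*The interval $(\alpha,\alpha_2)$, when $\alpha$ is a limit point of $C$.* Here $\ell_w>0$ by Lemma 6.1(2), so $|\alpha_1|=\alpha$ in $V^*$. Since $\alpha_2=(\alpha_1^+)^V$, there are no cardinals of $V^*$ strictly between $\alpha$ and $\alpha_2$.

To summarize, associate with each $\alpha\in C$, whose successor in $C$ is $\beta$, the following interval.

| Case | Interval | Cardinals of $V^*$ in the interval |
|---|---|---|
| $\alpha$ is not a limit point of $C$ | $[\alpha_1,\beta_1)$ | $\alpha_1,\alpha_2,\alpha_3,\alpha_4,\alpha_5$ |
| $\alpha$ is a limit point of $C$ | $[\alpha,\beta_1)$ | $\alpha,\alpha_2,\alpha_3,\alpha_4,\alpha_5$ |

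Since $C$ is closed and unbounded, these intervals cover $[\theta_a,\kappa)$, and $\theta_a$ is $\omega_2$ in $V^*$. Every listed cardinal other than a limit point of $C$ is good. ∎

We can now finish. The cardinal $\kappa$ is regular and strong limit in $V^*$. Let $\kappa^*\le\kappa$ be the least inaccessible cardinal of $V^*$. The final model is the rank initial segment of $V^*$ of height $\kappa^*$, which satisfies ZFC.

The limit points of $C$ below $\kappa^*$ are strong limit cardinals, so they are singular. By Lemma 6.2, every regular uncountable cardinal of the final model is good.

Clause (1) of Theorem A follows from Lemma 2.2, applied in the final model.

Clause (2) holds because a $\mu$-witness contains a set outside $I[\mu^+]$. The statement about trees follows from the standard fact that a special $\mu^+$-Aronszajn tree yields $\square^*_\mu$, and hence $\mathrm{AP}_\mu$; see [19, §2].

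For clause (3), let $\lambda$ be an infinite cardinal. Since $\lambda^+$ is good, $2^\lambda\le\lambda^{++}$. Clause (1) and $(*)$, applied to $\mu=\lambda^+$, give $2^\lambda>\lambda^+$. ∎
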